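\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GA}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Index one minimal surfaces, Gromov area and graph width for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Hoffoss and Maher bounded the Gromov area of a closed hyperbolic $3$-manifold of graph width $w$ between $Kw$ and $4\pi w$, where $K$ is an unspecified constant coming from the Margulis lemma. We show that the Gromov area is at least $\pi(w-6)$ and at least $(7\pi/4-o(1))w$, that the constant $4\pi$ is optimal, and that all these bounds hold for manifolds with cusps. For closed manifolds the lower bounds only require $\Ric\ge-2$, and in this generality $7\pi/4$ is within a factor $8/7$ of optimal. Scalar curvature at least $-6$ is enough for the lower bound $(\pi-o(1))w$.
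\end{abstract}

\section{Introduction}

A family of surfaces sweeping out a $3$-manifold may be measured by genus or by area. Hoffoss and Maher proved that for closed hyperbolic manifolds the two resulting invariants agree up to a constant factor, first for families parametrized by an interval \cite{HM1}, and then for families parametrized by a graph \cite{HM2}. Their lower bound for area uses a Voronoi decomposition at the scale of the Margulis constant, and they note in \cite{HM1} that this is unlikely to give the best constant. Here we use minimal surfaces of index one instead. This gives lower bounds within a small explicit factor of the upper bound, and removes the need for hyperbolicity. We recall the two invariants before stating the results. All $3$-manifolds are connected and orientable.

\subsection{Metric complexity}

Let $M$ be a closed Riemannian $3$-manifold, and let $X$ be a graph of valence at most three. A map $f\colon M\to X$ is \emph{Morse} if it is a Morse function over each open edge, and if near the fiber over each vertex it arises from a real Morse function by collapsing the components of level sets to points. The \emph{Gromov area} $\GA(M)$ is the infimum, over all such $X$ and $f$, of the largest area of a fiber \cite{HM2}. For a finite volume hyperbolic manifold with cusps we use the same definition, and require the fibers outside some compact set to be horospherical tori.

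We will use an equivalent description. An \emph{$A$-decomposition} of $M$ is a closed two-sided surface, cutting $M$ into connected pieces $M_v$, together with Morse functions $f_v\colon M_v\to[0,1]$ whose level sets all have area at most $A$. We require that $f_v^{-1}\{0,1\}$ equals $\partial M_v$ and contains no critical points. Cutting along regular fibers close to the vertices of $X$ gives an $A$-decomposition for every $A>\GA(M)$. Conversely, collapsing the components of the level sets of an $A$-decomposition shows that $\GA(M)\le A$.

\subsection{Topological complexity}

Let $H$ be a closed connected orientable surface. A \emph{compression body} is obtained from $H\times[0,1]$ by attaching $2$-handles and $3$-handles on the side $H\times\{0\}$. Its \emph{upper boundary} is $H\times\{1\}$, and the rest of its boundary is its \emph{lower boundary}. A \emph{graph splitting} of a compact $3$-manifold $M$ is a decomposition into compression bodies, as follows. The upper boundaries are glued in pairs, giving the \emph{thick} surfaces. The components of the lower boundaries either lie in $\partial M$ or are glued in pairs, giving the \emph{thin} surfaces. The \emph{graph width} $w(M)$ is the minimum, over all graph splittings, of the largest genus of a thick surface \cite{ST,SSS,HM2}. For a manifold with cusps we use its compact core.

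We allow thin spheres, which are excluded in \cite{HM2}. This does not change $w(M)$ when $M$ is irreducible, since a ball bounded by a thin sphere may be absorbed into the adjacent compression body.

\subsection{Results}

The main theorem of \cite{HM2} is the following. Its upper bound was conditional on a conjecture of Pitts and Rubinstein, since proved by Ketover, Liokumovich and Song \cite{KLS}.

\begin{theorem}[\cite{HM2,KLS}]\label{thm:HM}
There is $K>0$ such that every closed hyperbolic $3$-manifold satisfies $K\,w(M)\le\GA(M)\le4\pi\,w(M)$.
\end{theorem}

Write $\beta(w)=C_0/\log^2(w+2)$, where $C_0$ is a sufficiently large universal constant. We prove:

\begin{theorem}\label{thm:hyp}
Let $M$ be a complete hyperbolic $3$-manifold of finite volume, and let $w=w(M)$. Then
\[
\max\Big\{\pi(w-6),\ \Big(\frac{7\pi}{4}-\beta(w)\Big)w\Big\}\ \le\ \GA(M)\ \le\ 4\pi w .
\]
The constant $4\pi$ is optimal: there are closed hyperbolic $3$-manifolds $M_k$ with $w(M_k)\to\infty$ and $\GA(M_k)/w(M_k)\to4\pi$.
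\end{theorem}

\begin{theorem}\label{thm:curv}
Let $M$ be a closed Riemannian $3$-manifold, and let $w=w(M)$.
\begin{enumerate}
\item If $\Ric\ge-2$, then $\GA(M)\ge\pi(w-6)$ and $\GA(M)\ge(7\pi/4-\beta(w))w$.
\item If $\scal\ge-6$, then $\GA(M)\ge(\pi-\beta(w))w$.
\end{enumerate}
The constant $7\pi/4$ in (1) cannot be raised above $2\pi$, and the constant $\pi$ in (2) cannot be raised above $4\pi/3$.
\end{theorem}

We do not determine the best constants in the lower bounds. We also gain nothing when $w\le6$, where the lower bound in Theorem \ref{thm:HM} just says that $\GA(M)$ is bounded away from zero.

The lower bounds come from two results which involve no curvature assumption. A metric is \emph{bumpy} if no closed immersed minimal surface has a nonzero Jacobi field. Such metrics are $C^\infty$-dense \cite{Wh}.

\begin{theorem}\label{thm:structure}
Let $M$ be a closed $3$-manifold with a bumpy metric, and let $A>\GA(M)$. Then $M$ contains finitely many disjoint closed connected embedded minimal surfaces $H_i$ and $S_j$ such that:
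\begin{enumerate}
\item each $H_i$ is two-sided, has index one, and has area at most $A$;
\item each component of $M$ cut along all these surfaces is a compression body, whose upper boundary comes from one of the $H_i$ and whose lower boundary comes from the $S_j$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:spectral}
Let $\Sigma$ be a closed connected orientable Riemannian surface of genus $g$, and let $V\in C^\infty(\Sigma)$. If $-\Delta-V$ has at most one negative eigenvalue, then
\[
\int_\Sigma V\le\pi g+\frac{C(g+1)}{\log^2(g+2)},
\]
where $C$ is a universal constant.
\end{theorem}

\subsection{Related work}

Decompositions along stable and index one minimal surfaces are familiar in positive scalar curvature, where the curvature itself bounds their areas; see Liokumovich and Maximo \cite{LM}. The point of Theorem \ref{thm:structure} is that the areas are bounded, with no loss, by those of a given map to a graph. Cutting and pasting nested sweepouts along one-sided minimizers is a technique of Chambers and Liokumovich \cite{CL}, who credit earlier ideas of Chambers and Rotman. Chodosh, Liokumovich and Spolaor \cite{CLS} use it to find a minimal hypersurface of index at most one in an optimal nested sweepout of a closed manifold. We need a relative version of this, which we obtain from the Allen--Cahn equation, following Guaraco \cite{Gu} and Chodosh and Mantoulidis \cite{CM}.

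Mazet and Rosenberg \cite[Lemma 22]{MR} bound the area of an index one surface in a hyperbolic manifold from below in terms of its genus. An estimate of this kind, with the test functions of Hersch and Yang--Yau \cite{YY}, is what gives $\pi(w-6)$. Caniato \cite{Ca} has recently bounded genus linearly in area and index. The spectral inequalities in \cite{YY,Ca} have leading term $4\pi g$, which exactly cancels the Gauss--Bonnet term when only scalar curvature is controlled.

Theorem \ref{thm:spectral} also applies to the supremum $\Lambda_1(g)$ of $\lambda_1\cdot\area$ over all metrics on the surface of genus $g$. Improving on Karpukhin and Vinokurov \cite{KV}, Ros \cite{Ros} showed that $\limsup\Lambda_1(g)/g\le4(3-\sqrt5)\pi$, while the surfaces of Hide and Magee \cite{HiM} show that this upper limit is at least $\pi$. Taking $V=\lambda_1$ shows that it equals $\pi$. In particular, the leading term in Theorem \ref{thm:spectral} is optimal.

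\subsection{Outline}

In Sections \ref{sec:chains} and \ref{sec:cut} we minimize the area of the cutting surfaces of an $A$-decomposition, pushing the level sets along with them. This cuts $M$ along stable surfaces into pieces which still have nested sweepouts of area at most $A$. In Section \ref{sec:pass} we find a minimal surface of index at most one belonging to such a sweepout. In Section \ref{sec:bodies} we show that either the piece can be cut further, or this surface bounds compression bodies. This proves Theorem \ref{thm:structure}. We bound the genus in Section \ref{sec:genus}, and treat cusps in Section \ref{sec:cusps}. Section \ref{sec:upper} extends the upper bound to cusped manifolds by Dehn filling, and Section \ref{sec:examples} contains the examples.

\section{Index one surfaces bound graph width}

\subsection{Chains of sets}\label{sec:chains}

We work with sets of finite perimeter, up to null sets; see \cite{Ma}. We write $|E|$ for volume, $P(E)$ for perimeter, and $P(E;U)$ for perimeter in $U$. Perimeter is lower semicontinuous and satisfies
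\begin{equation}\label{eq:sub}
P(E\cap F)+P(E\cup F)\le P(E)+P(F).
\end{equation}
A set which minimizes perimeter in all small balls is bounded by a smooth embedded minimal surface, and conversely. If this surface is compact (possibly empty) we call the set \emph{minimal} and take it to be open. If the surface is also stable we call the set \emph{stable}. By the maximum principle, boundary components of two nested minimal sets are equal or disjoint. A closed manifold with a bumpy metric contains only finitely many two-sided embedded stable minimal surfaces of area at most $A$ \cite{Sh}.

\begin{definition}
Fix $A>0$. A \emph{$\delta$-chain} from $E$ to $F$ is a sequence $E=G_0\subset\dots\subset G_l=F$ with $P(G_i)\le A$ and $|G_i\setminus G_{i-1}|\le\delta$ for all $i$. We write $E\prec_\delta F$ if there is such a chain, and $E\prec F$ if $E\prec_\delta F$ for all $\delta>0$.
\end{definition}

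Discarding terms, we may assume that $l\le2|F\setminus E|/\delta+1$. So in a closed manifold the relation $\prec_\delta$ is preserved by $L^1$ limits.

\begin{proposition}\label{prop:exchange}
Suppose that $E\triangle E^*$ is bounded and $P(E^*)<P(E)$. After possibly replacing both sets by their complements, there is a set $E'$ with $E\cap E^*\subset E'\subset E$ and $P(E')<P(E)$, such that $P(G\cap E')\le P(G)$ for all $G\subset E$.
\end{proposition}

\begin{proof}
By \eqref{eq:sub}, and passing to complements if necessary, $P(E\cap E^*)<P(E)$. Let $E'$ have least perimeter among the sets between $E\cap E^*$ and $E$. If $G\subset E$ then $P(G\cup E')\ge P(E')$, and \eqref{eq:sub} gives the result.
\end{proof}

\subsection{Cutting along stable surfaces}\label{sec:cut}

\begin{proposition}\label{prop:cut}
Let $M$ be closed, with a bumpy metric and an $A$-decomposition. Then there is a closed two-sided embedded stable minimal surface $S\subset M$, possibly empty or disconnected, with the following property. Each component $N$ of $M$ cut along $S$ is isometric to $\overline{F\setminus\overline E}$, for some stable sets $E\prec F$ in a closed Riemannian $3$-manifold $Q$.
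\end{proposition}

\begin{proof}
Let $Y$ be the graph with a vertex for each piece $M_v$ and an edge for each component of the cutting surface. As in \cite{HM2}, we pass to the cover $\Mt$ of $M$ induced by the universal cover $\widetilde Y$. Its deck group $\Gamma=\pi_1Y$ is free. Let $a_e$ be the area of the surface corresponding to the edge $e$.

Stretch each vertex $v$ of $Y$ into a path. Attach the edges coming from $f_v^{-1}(0)$ to its initial vertex, and those coming from $f_v^{-1}(1)$ to its final vertex. Call the edges of $Y$ \emph{old} and the edges of the paths \emph{new}. At either end of a path, the $a_e$ of the old edges add up to at most $A$.

Let $T$ be the universal cover of a graph obtained in this way. A \emph{labelling} is a measurable $\Gamma$-equivariant map $\tau$ from $\Mt$ to the vertices of $T$. An edge $e$ divides $T$ into two halves. Let $E_e$ be the preimage of either half, and put $p_e=P(E_e)$, which depends only on the orbit of $e$. Given $\delta>0$, call $\tau$ \emph{admissible} if $|\tau^{-1}(x)|\le\delta$ for every vertex $x$, $p_e\le a_e$ for every old edge, and $p_e\le A$ for every new edge. Slicing the pieces along finitely many level sets gives an admissible labelling.

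Two operations preserve admissibility and the numbers $p_e$ of the old edges. We may collapse a new edge if the preimages of its endpoints have total volume at most $\delta$. We may also lengthen a path at either end by a vertex with empty preimage, moving the old edges to this vertex. The extra edge then has perimeter at most the sum of the corresponding $a_e$, which is at most $A$.

\begin{claim}
Some admissible labelling minimizes the sum of the $p_e$ over the edges of $Y$.
\end{claim}

\begin{proof}
Take a minimizing sequence $\tau_j$. By collapsing we may bound the lengths of the paths, and so assume that $T$ is fixed. Let $U\subset\Mt$ be a bounded connected smooth open set whose translates cover $\Mt$. By equivariance, the sum of $P(E_e;U)$ over all edges of $T$ is bounded. The relative isoperimetric inequality then bounds
\[
\int_U\int_U d(\tau_j(x),\tau_j(y))=2\sum_e|U\cap E_e|\,|U\setminus E_e| .
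\]
So there are vertices $z_j$ for which $\int_Ud(\tau_j,z_j)$ is bounded. It follows that $d(z_j,\gamma z_j)$ is bounded for each of the finitely many $\gamma$ with $\gamma U\cap U\neq\emptyset$. These $\gamma$ generate $\Gamma$.

After passing to a subsequence, $z_j=\gamma_jz_1$, and $\gamma_j^{-1}\gamma\gamma_j$ is independent of $j$ for each generator $\gamma$. As $\gamma_1=1$, each $\gamma_j$ is central. So we may replace $\tau_j$ by the labelling $\gamma_j^{-1}\tau_j$, and assume that $z_j$ is constant. By compactness for sets of bounded perimeter, a subsequence now converges almost everywhere to a labelling, which is admissible and minimizing by lower semicontinuity.
\end{proof}

\begin{claim}
Let $\tau$ be a minimizer and $e$ an old edge of $T$. Let $Z\subset\Mt$ be compact and disjoint from its translates, with $|Z|\le\delta$. Then no modification of $E_e$ inside $Z$ decreases its perimeter.
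\end{claim}

\begin{proof}
Otherwise, for one of the two choices of $E=E_e$, Proposition \ref{prop:exchange} gives a set $E'$ with $E\setminus Z\subset E'\subset E$. Let $x$ be the endpoint of $e$ outside the half of $T$ defining $E$. After lengthening a path we may assume that $\tau^{-1}(x)$ is empty. For each $\gamma\in\Gamma$, change the label on $\gamma(E\setminus E')$ to $\gamma x$. The volume bounds still hold.

For any edge $e'$ of $T$, define $E_{e'}$ using the half which does not contain $x$. This half is either contained in the half defining $E$ or disjoint from it. So near $Z$ the set $E_{e'}$ is either replaced by $E_{e'}\cap E'$, where $E_{e'}\subset E$, or is unchanged. In both cases its perimeter near $Z$ does not increase. By equivariance the same holds near each translate of $Z$. Thus no $p_{e'}$ increases, while $p_e$ decreases, a contradiction.
\end{proof}

For each old edge, $\partial E_e$ is therefore a smooth embedded minimal surface. It has finite area, so it is compact by the monotonicity formula. Any two of the sets $E_e$ are nested up to complements, so the union $\widetilde S$ of these surfaces is embedded. As $\Gamma$ is torsion free, each component of $\widetilde S$ is disjoint from its translates. Taking $Z$ to be a thin neighborhood of the component shows that it is stable. Hence $\widetilde S$ covers a two-sided stable surface $S\subset M$, whose components have area at most $A$.

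The vertex of $\widetilde Y$ determined by $\tau$ is constant on each component of $\Mt\setminus\widetilde S$, and changes across $\widetilde S$. So each component $N$ of $M$ cut along $S$ lifts to a compact domain in $\Mt$, on which $\tau$ takes values in a single path $x_0,\dots,x_l$. Let $\partial_-N$ consist of those boundary components across which the label passes beyond $x_0$. Across the others it passes beyond $x_l$.

Cap off $\partial N$ with handlebodies and extend the metric, to obtain $Q$. Let $E$ be the union of the caps on $\partial_-N$, and let $F=E\cup N$. Then $E$, followed by the sets $E\cup(N\cap\tau^{-1}\{x_0,\dots,x_i\})$, is a $\delta$-chain from $E$ to $F$. There are finitely many possibilities for $S$ and for the surfaces $\partial_-N$, so one of them occurs for arbitrarily small $\delta$.
\end{proof}

\subsection{Mountain passes}\label{sec:pass}

In this section and the next we fix $N\subset Q$ as in Proposition \ref{prop:cut}, and only consider minimal sets lying between the two sets given there. Their boundaries lie in $N$, so they carry no Jacobi fields, and there are finitely many stable sets of perimeter at most $A$.

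\begin{proposition}\label{prop:pass}
Let $E\prec F$ be distinct stable sets. Then there is a minimal set $\Omega\ne E,F$, whose boundary has index at most one, with $E\prec\Omega\prec F$.
\end{proposition}

For $u\colon Q\to[-1,1]$, consider the Allen--Cahn energy
\[
\En_\e(u)=\frac{3}{2\sqrt2}\int_Q\Big(\frac\e2|\nabla u|^2+\frac{(1-u^2)^2}{4\e}\Big).
\]
Write $\widehat G$ for the function equal to $1$ on $G$ and $-1$ elsewhere. We use three standard facts.

(a) As $\e\to0$, functions $u_\e$ of bounded energy subconverge in $L^1$ to some $\widehat G$, and $P(G)\le\liminf\En_\e(u_\e)$. The same inequality holds in each open set. Every $G$ has a \emph{recovery family} $u_\e\to\widehat G$, whose energy measures converge to the perimeter measure \cite{Mo}. It is built by mollifying $\widehat G$, passing to a level set, and composing the signed distance with a truncated one-dimensional profile. Applied to finitely many nested sets, with a common level, this gives ordered functions, any two of which agree outside a small neighborhood of the difference of the two sets.

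(b) The $L^2$ gradient flow of $\En_\e$ preserves order, and strictly decreases energy except at critical points. Its orbits subconverge to critical points. Its time one map is continuous from $L^1$ to $C^1$, and sends distinct ordered functions to strictly ordered ones.

(c) Let $u_\e$ be critical points of bounded energy, with $\e\to0$ and $u_\e\to\widehat\Omega$. The energy measures subconverge to the weight of a stationary integral varifold. The complement of its support is the largest open set on which $u_\e\to\pm1$ locally uniformly \cite{HT}. If the $u_\e$ have index at most one, the support is a closed embedded minimal surface of index at most one \cite{Gu,Hi,Ga}. If in addition no component, or double cover of one, has a positive Jacobi field, then the multiplicity is one \cite[Theorem 1.7]{CM}. In this case the support is $\partial\Omega$, and $\En_\e(u_\e)\to P(\Omega)$.

A \emph{path} will mean a nondecreasing $L^1$-continuous family of functions $Q\to[-1,1]$, and its \emph{height} is the supremum of its energy. When parametrized by $\int u$, a path is an isometric embedding of an interval in $L^1$. So paths of bounded height subconverge, both for fixed $\e$ and as $\e\to0$.

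\begin{claim}\label{claim:path}
For each $\eta>0$ and all small $\e$, there is a path of height at most $A+\eta$ between members of recovery families for $E$ and $F$.
\end{claim}

\begin{proof}
Choose $r$ small, cover $Q$ by balls $B(p_i,r)$, $1\le i\le n$, and then choose $\delta\le r^3/n$. Take a $\delta$-chain from $E$ to $F$, and between any two consecutive terms insert a set of least perimeter. If $G\subset G'$ are now consecutive, every set between them has perimeter at least $\min\{P(G),P(G')\}$.

For a finite union $D$ of balls with generic radii, put $G_D=G\cup(G'\cap D)$. Then
\[
P(G_D)+P(G_{Q\setminus D})\le P(G)+P(G')+2\area(\partial D\cap(G'\setminus G)),
\]
and so $P(G_D)\le A+2\area(\partial D\cap(G'\setminus G))$. By the coarea formula there are balls $B_i$ about $p_i$, with radii in $[r,2r]$, such that $\sum_i\area(\partial B_i\cap(G'\setminus G))\le n\delta/r\le r^2$. Add these balls to $D$ one at a time. This refines the chain, so that consecutive sets $J\subset J'$ differ only inside some $B(p,2r)$, and
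\begin{equation}\label{eq:ball}
P\big(J\cup(J'\cap B(p,s))\big)\le A+Cr^2\qquad(0\le s\le3r).
\end{equation}
Here the non-generic values of $s$ follow from lower semicontinuity.

Let $u\le u'$ be recovery functions for $J$ and $J'$ as in (a), so that they agree outside $B(p,5r/2)$. Let $\omega_s$ be the truncation of $(s-d(p,\cdot))/\e$ to $[-1,1]$, which has energy at most $Cr^2$. The functions $\max\{u,\min\{u',\omega_s\}\}$, for $-\e\le s\le3r$, form a path from $u$ to $u'$. The energy of each is at most the sum of the energies of $\omega_s$, of $u'$ in $B(p,s+\e)$, and of $u$ outside $B(p,s-\e)$. As $\e\to0$ and $s\to s_0$, the upper limit of this sum is at most
\[
Cr^2+P(J';\overline{B(p,s_0)})+P(J;Q\setminus B(p,s_0)).
\]
The sphere $\partial B(p,s_0)$ has area at most $Cr^2$, so by \eqref{eq:ball} this is at most $A+C'r^2$. Concatenating these paths proves the claim.
\end{proof}

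The next claim is well known, and we include the short proof.

\begin{claim}\label{claim:local}
If $|G\triangle E|$ is positive and sufficiently small, then $P(G)>P(E)$. The same holds for $F$.
\end{claim}

\begin{proof}
Foliate a collar of $\partial E$ by the graphs of $t\phi$, where $\phi>0$ is a first Jacobi eigenfunction on each component, and $t<0$ in $E$. Let $\nu$ be the unit normal in the direction of increasing $t$. As $\partial E$ is strictly stable, for small $c>0$ the divergence of $\xi=(1-ct^2)\nu$ has the sign of $t$ on a thin closed collar. Extend $\xi$ so that $|\xi|\le1-c'$ on the complement $U$ of this collar, for some $c'>0$. The divergence theorem gives
\[
P(G)-P(E)\ge\int_{(G\triangle E)\setminus U}|\dv\xi|+c'P(G\triangle E;U)-C|(G\triangle E)\cap U| .
\]
This is positive, by the relative isoperimetric inequality in $U$.
\end{proof}

\begin{claim}\label{claim:index}
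Fix $\e$, and let $u_-\le u_+$ be critical points. Suppose that the least height $h$ of a path from $u_-$ to $u_+$ is greater than the energy of each of them. Then some path of height $h$ from $u_-$ to $u_+$ contains a critical point of energy $h$ and index at most one.
\end{claim}

\begin{proof}
Take a path of least height and apply the flow for time one. The resulting path $\gamma$ has height $h$, is continuous in $C^1$ and strictly increasing, and all of its points of energy $h$ are critical. Suppose that they all have index at least two, and let $v=\gamma(s_0)$ be one of them.

Let $\phi_1>0$ and $\phi_2$ be the first two eigenfunctions of $L=-\e\Delta+(3v^2-1)/\e$. Both eigenvalues are negative. For large $k$, the functions $\psi_\pm=k\phi_1\pm\phi_2$ satisfy $\psi_\pm>0$ and $L\psi_\pm<0$. Up to a positive constant, the derivative of $\En_\e$ at $u$ in the direction $\psi_\pm$ is
\[
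\int_Q(u-v)\Big(-\e\Delta\psi_\pm+\frac{u^2+uv+v^2-1}{\e}\,\psi_\pm\Big).
\]
For $u\ne v$ uniformly close to $v$, this is positive if $u\ge v$ and negative if $u\le v$. In particular the points of energy $h$ on $\gamma$ are isolated, so there are finitely many.

Choose $s_-<s_0<s_+$ close to $s_0$. For small $\theta>0$, replace $\gamma|_{[s_-,s_+]}$ by the concatenation of the three paths
\begin{align*}
&\max\{\gamma(s)-\theta\psi_-,\gamma(s_-)\},&& s_-\le s\le s_0,\\
&v+\theta(\phi_2+t\phi_1),&&-k\le t\le k,\\
&\min\{\gamma(s)+\theta\psi_+,\gamma(s_+)\},&& s_0\le s\le s_+.
\end{align*}
The second has energy less than $h$, as the Hessian is negative definite on the span of $\phi_1$ and $\phi_2$. For the third, fix $s_1\in(s_0,s_+)$. On $[s_0,s_1]$ the path equals $\gamma(s)+\theta\psi_+$ once $\theta$ is small, and this has less energy than $\gamma(s)$. On $[s_1,s_+]$ the energy of $\gamma$ is less than $h$, and the new path converges to $\gamma$ uniformly in $H^1$ as $\theta\to0$. The first path is handled in the same way. Doing this at each point of energy $h$ gives a path of height less than $h$, a contradiction.
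\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pass}]
Claim \ref{claim:path} gives a sequence $\e\to0$ and paths of height at most $A+o(1)$, whose endpoints converge to $\widehat E$ and $\widehat F$, with energies converging to $P(E)$ and $P(F)$. We now argue as in \cite{KS}. Fix a small $\rho>0$. By (a) and Claim \ref{claim:local} there is $\kappa>0$ such that, for small $\e$, every function at $L^1$ distance exactly $\rho$ from $\widehat E$ has energy at least $P(E)+\kappa$, and similarly for $F$. So under the flow the endpoints stay within $\rho$ of $\widehat E$ and $\widehat F$.

Flowing for a sequence of times tending to infinity, we may therefore assume that the endpoints are critical points $u_\pm$. By (a) and Claim \ref{claim:local}, they still converge to $\widehat E$ and $\widehat F$, and their energy measures converge to the corresponding perimeter measures. By (c), $u_-\to1$ locally uniformly in $E$, and $u_+\to-1$ locally uniformly outside $\overline F$.

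The least height $h$ of a path from $u_-$ to $u_+$ satisfies
\[
\max\{P(E),P(F)\}+\kappa\le h\le A+o(1).
\]
Let $v_\e$ be the critical point given by Claim \ref{claim:index}, and pass to a subsequence with $v_\e\to\widehat\Omega$. As $u_-\le v_\e\le u_+$, the limiting surface lies in $N$, where there are no Jacobi fields. By (c), $\Omega$ is a minimal set whose boundary has index at most one, and $P(\Omega)=\lim h$. In particular $\Omega\ne E,F$. The paths through $v_\e$ subconverge to an $L^1$-continuous nested family of sets of perimeter at most $A$, running from $E$ through $\Omega$ to $F$. Hence $E\prec\Omega\prec F$.
\end{proof}

\subsection{Compression bodies}\label{sec:bodies}

Call distinct stable sets $E\prec F$ \emph{adjacent} if no other stable set $G$ satisfies $E\prec G\prec F$.

\begin{proposition}\label{prop:nostable}
Let $E\prec F$ be adjacent, and let $\Omega$ be as in Proposition \ref{prop:pass}. Then the only stable set $G$ with $E\subset G\subset\Omega$ is $E$, and the only one with $\Omega\subset G\subset F$ is $F$.
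\end{proposition}

\begin{proof}
The two statements are exchanged by taking complements, so let $E\subset G\subset\Omega$ be stable. Given $\delta$, let $G'$ have least perimeter among the sets with $G\subset G'\subset\Omega$ and $E\prec_\delta G'\prec_\delta F$. This class is compact and contains $\Omega$.

We claim that no set $G^*$ between $G$ and $\Omega$ with $|G^*\triangle G'|\le\delta$ has smaller perimeter than $G'$. Otherwise Proposition \ref{prop:exchange} gives a set $G''$ of smaller perimeter, say with $G'\cap G^*\subset G''\subset G'$, the other case being symmetric. Intersecting a $\delta$-chain from $E$ to $G'$ with $G''$ shows that $E\prec_\delta G''$. Placing $G''$ in front of a $\delta$-chain from $G'$ to $F$ shows that $G''\prec_\delta F$. This contradicts the choice of $G'$.

Suppose that $D$ differs from $G'$ only in a small ball. As $G$ and $\Omega$ minimize perimeter in small balls, \eqref{eq:sub} gives $P(D)\ge P((D\cup G)\cap\Omega)\ge P(G')$. So $G'$ is a minimal set. A component of $\partial G'$ is either a component of $\partial G$, or is disjoint from $\overline G$. In the second case it is also stable, since otherwise pushing it into $G'$ along its first eigenfunction would decrease the perimeter. Thus $G'$ is stable.

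There are finitely many possibilities for $G'$, so one of them occurs for arbitrarily small $\delta$, and satisfies $E\prec G'\prec F$. It is contained in $\Omega\neq F$, so it equals $E$. Hence $G=E$.
\end{proof}

In particular $\Omega$ is not stable, so $\partial\Omega$ has exactly one unstable component $H$. This component has index one and area at most $A$, and is disjoint from $\partial E$ and $\partial F$.

We use the following consequence of the work of Meeks, Simon and Yau \cite[Theorem 1, Remark 3.27 and Section 6]{MSY}. Let $\Sigma$ be a closed orientable surface in a compact $3$-manifold with mean convex boundary. After isotopies and finitely many surgeries along discs, each component of $\Sigma$ lies in a ball, or is parallel to a two-sided stable minimal surface, or bounds a regular neighborhood of a one-sided minimal surface.

\begin{proposition}\label{prop:body}
Let $W$ be the compact region between $E$ and $\Omega$, or between $\Omega$ and $F$. After cutting along finitely many disjoint closed minimal surfaces in its interior, $W$ becomes a compression body with upper boundary $H$.
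\end{proposition}

\begin{proof}
We treat the first region. Let $\mathcal S$ be a finite disjoint union of closed connected minimal surfaces in the interior of $W$, each of which is one-sided or stable. Let $U$ be the component of $W\setminus\mathcal S$ containing $H$. Then $\Omega\setminus\overline U$ is a stable set containing $E$, so it equals $E$. Thus $W\setminus\mathcal S$ is connected, and $\mathcal S$ has at most $\dim H^1(W;\Z/2)$ components. Take $\mathcal S$ maximal, and let $W_0$ be $W$ cut along $\mathcal S$.

Pushing $H$ inwards along its first eigenfunction makes it strictly mean convex. We may then apply the result above in $W_0$. By maximality, the only minimal surfaces which can arise are components of $\partial W_0\setminus H$. Let $W_1$ be obtained by capping off the spheres in $\partial W_0\setminus H$ with balls. Every sphere in $W_1$ may be surgered to spheres bounding balls, so $W_1$ is irreducible. Surgery on an incompressible surface then only splits off trivial spheres. So every closed connected orientable incompressible surface in $W_1$ is parallel to a component of $\partial W_1\setminus H$.

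If $H$ is a sphere then $W_1$ is a ball. Otherwise, compress $H$ as far as possible, to obtain a compression body in $W_1$ with incompressible lower boundary. Each component of this lower boundary cuts off a product which does not contain $H$. So $W_1$ is a compression body with upper boundary $H$, and hence so is $W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Proposition \ref{prop:cut}. For each piece choose a longest sequence $E=E_0\prec E_1\prec\dots\prec E_l=F$ of distinct stable sets. Consecutive terms are adjacent, so we may apply Propositions \ref{prop:pass} and \ref{prop:body} to each consecutive pair. Let the $H_i$ be the resulting surfaces $H$, and let the $S_j$ be all the other surfaces along which we have cut.
\end{proof}

If $S_j$ is one-sided, its regular neighborhood is a twisted $I$-bundle. The genus $g'$ of its boundary is at most the genus of some $H_i$. Tubing a parallel copy of this boundary along an $I$-fiber splits the bundle into a handlebody and a compression body of genus $g'+1$. So Theorem \ref{thm:structure} gives a graph splitting, and
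\begin{equation}\label{eq:width}
w(M)\le1+\max_i\genus(H_i).
\end{equation}

\subsection{The genus of an index one surface}\label{sec:genus}

Let $q(\phi)=\int_\Sigma(|\nabla\phi|^2-V\phi^2)$ have index at most one. If $\Phi$ is a Lipschitz map to the unit sphere of a Hilbert space, then summing over the components of $\chi\Phi$ gives
\begin{equation}\label{eq:sphere}
q(\chi\Phi)=q(\chi)+\int_\Sigma\chi^2|\nabla\Phi|^2 .
\end{equation}
Suppose that $0\le\chi\le1$, and that $\Phi$ is a holomorphic map from a neighborhood of the support of $\chi$ to $S^2$ which is at most $d$ to one. By Hersch's trick, after a M\"obius transformation the components of $\chi\Phi$ are orthogonal to the first eigenfunction of $q$. Then $q(\chi\Phi)\ge0$, and so
\begin{equation}\label{eq:hersch}
q(\chi)\ge-8\pi d .
\end{equation}
Every Riemann surface of genus $g$ has a nonconstant meromorphic function of degree at most $(g+3)/2$. Taking $\chi=1$ gives the classical bound
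\begin{equation}\label{eq:yy}
\int_\Sigma V\le4\pi(g+3).
\end{equation}
To improve this, we apply \eqref{eq:hersch} only near one ball. Elsewhere we use a map to the unit sphere of $L^2(\Sigma)$, of the kind used by Besson, Courtois and Gallot \cite{BCG}.

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
By \eqref{eq:yy} we may assume that $g$ is large. The statement is conformally invariant, with $V$ treated as a density, so we may assume that $\Sigma$ is hyperbolic. Let $R=\frac12\log g$. The first Dirichlet eigenvalue $\lambda$ of a disc of radius $R$ in $\Hy^2$ is at most $\frac14+C/R^2$ \cite{Ch}. Write the $L^2$-normalized eigenfunction as a function $k$ of the radius, extended by zero. For $x,y\in\Sigma$ put
\[
\Phi_y(x)=\Big(\sum_{\tilde y}k\big(d(\tilde x,\tilde y)\big)^2\Big)^{1/2},
\]
where $\tilde x$ is a lift of $x$, and $\tilde y$ runs over the lifts of $y$. Then $\Phi_y$ vanishes outside $B(y,R)$. Unfolding the integrals and using the Cauchy--Schwarz inequality, we get
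\[
\int_\Sigma\Phi_y(x)^2\,dy=1,\qquad\int_\Sigma|\nabla\Phi_y(x)|^2\,dy\le\lambda .
\]

If $q$ is negative on some function vanishing outside a ball of radius $R$, let $B$ be such a ball. Otherwise let $B$ be any ball of radius $R$. Suppose that $0\le\chi_0\le1$ is Lipschitz and vanishes on $B$. As $q$ cannot be negative on two functions whose product is zero, in either case $q(\chi_0\Phi_y)\ge0$ for all $y$. Integrating over $y$ and using \eqref{eq:sphere} gives
\[
q(\chi_0)\ge-4\pi(g-1)\lambda .
\]

By the collar lemma there is a universal $r>0$ such that every ball of radius $3r$ lies in an embedded disc or annulus, and so embeds conformally in $S^2$. Let $p_1,\dots,p_n$ be a maximal $r$-separated subset of $B$. It lifts to an $r$-separated subset of a disc of radius $R$, so $n\le Ce^R=C\sqrt g$. Choose functions $\theta_i\colon\Sigma\to[0,\pi/2]$, equal to $\pi/2$ on $B(p_i,r)$ and to $0$ outside $B(p_i,2r)$, with $|\nabla\theta_i|\le2/r$. Put
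\[
\chi_0=\prod_j\cos\theta_j,\qquad\chi_i=\sin\theta_i\prod_{j<i}\cos\theta_j\quad(1\le i\le n).
\]
Then $\chi_0$ vanishes on $B$, $\sum\chi_i^2=1$, and $\sum|\nabla\chi_i|^2\le\sum|\nabla\theta_i|^2$. By \eqref{eq:hersch}, $q(\chi_i)\ge-8\pi$ for $i\ge1$. Therefore
\[
\int_\Sigma V=\sum_{i=0}^n\Big(\int_\Sigma|\nabla\chi_i|^2-q(\chi_i)\Big)\le4\pi(g-1)\lambda+Cn\le\pi g+\frac{Cg}{\log^2g}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:curv}]
Gromov area is continuous in the metric. After a small perturbation and rescaling, we may assume that the metric is bumpy and still satisfies the curvature bound. Let $A>\GA(M)$. By Theorem \ref{thm:structure} and \eqref{eq:width}, there is a two-sided index one minimal surface $H$, of area at most $A$ and genus $g\ge w-1$.

Let $\nu$ be its unit normal, $\mathrm{II}$ its second fundamental form, $K_H$ its Gauss curvature, and $e_1,e_2$ an orthonormal tangent frame. By the Gauss equation, the potential $V=\Ric(\nu,\nu)+|\mathrm{II}|^2$ of the Jacobi operator satisfies
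\[
V=\Ric(e_1,e_1)+\Ric(e_2,e_2)-2K_H=\tfrac12\scal+\tfrac12|\mathrm{II}|^2-K_H .
\]
If $\Ric\ge-2$, then Gauss--Bonnet gives $4A\ge8\pi(g-1)-\int V$. So $A\ge\pi(g-5)$ by \eqref{eq:yy}, and $A\ge7\pi g/4-O(g/\log^2g)$ by Theorem \ref{thm:spectral}. If $\scal\ge-6$, then $3A\ge4\pi(g-1)-\int V$, and so $A\ge\pi g-O(g/\log^2g)$.
\end{proof}

\subsection{Cusps}\label{sec:cusps}

For closed manifolds, the lower bounds in Theorem \ref{thm:hyp} are contained in Theorem \ref{thm:curv}. Now suppose that $M$ has cusps, and let $A>\GA(M)$ and $\eta>0$. Take a Morse function to a graph with area less than $A$, and truncate the cusps along horospherical fibers. Form a closed manifold $M'$ from two copies of the truncated manifold, by joining each pair of boundary tori with a neck $T^2\times[-L,L]$. Give the neck the metric $dt^2+\phi(t)^2g_{\mathrm{flat}}$, where $\psi=\phi'/\phi$ is odd, $0<\psi\le1$ for $t>0$, $\psi=1$ near $t=L$, and $\psi'\le\eta$.

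The sectional curvatures of the neck lie between $-\psi^2$ and $-\psi^2-\psi'$, so $\Ric\ge-2-2\eta$. Foliating the necks by tori shows that $\GA(M')<A$. We may make $L$ as large as we like while keeping $\int_0^L\psi$ and the derivatives of $\psi$ bounded. The geometry of $M'$ is then bounded independently of $L$. By the monotonicity formula, so is the diameter of any connected closed minimal surface of area at most $A$. Fix $L$ much larger than this bound.

Let $\mathcal T$ be the union of the tori $\{t=1\}$. We claim that for metrics sufficiently close to this one, no connected closed minimal surface of area at most $A$ meets $\mathcal T$. Otherwise, in the limit there is a stationary varifold with compact support inside a neck, whose support meets $\mathcal T$. But the divergence of $t\,\partial_t$ along a tangent plane is $\alpha+t\psi(t)(2-\alpha)$, for some $\alpha\in[0,1]$, and this is positive for $t\ne0$. So the support lies in $\{t=0\}$, a contradiction.

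Apply Theorem \ref{thm:structure} to such a metric, chosen to be bumpy. The manifold $M'$ is irreducible, and the tori in $\mathcal T$ are incompressible, pairwise non-parallel, and disjoint from the $H_i$. Cutting $M'$ along the $H_i$ gives a manifold built by attaching $1$-handles to balls and to $I$-bundles over the $S_j$. By an innermost disc argument, each torus may be isotoped into one of these $I$-bundles, where it is parallel to the boundary. So $\mathcal T$ is isotopic to a union of thin surfaces, and the graph splitting of $M'$ restricts to one of the compact core of $M$. Thus some $H_i$ has genus at least $w(M)-1$. The estimates of Section \ref{sec:genus} apply to this surface, and letting $\eta\to0$ gives the lower bounds in Theorem \ref{thm:hyp}.

\section{Graph width bounds Gromov area for cusped manifolds}\label{sec:upper}

Let $M$ have cusps, and let $w=w(M)$. We deduce that $\GA(M)\le4\pi w$ from the upper bound in Theorem \ref{thm:HM}. Let $M_k$ be closed hyperbolic Dehn fillings of $M$ along slopes tending to infinity, and let $\gamma_k\subset M_k$ be the union of the core geodesics. Filling a lower boundary torus of a compression body gives a compression body. So $w(M_k)\le w$, and $M_k$ has an $A$-decomposition for any fixed $A>4\pi w$.

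By Thurston's Dehn filling theorem \cite{Th}, the components of $\gamma_k$ have embedded tubes with radii tending to infinity, whose complement converges smoothly to a truncation of $M$. On a collar of the boundary, the tube coordinates converge to cusp coordinates. The metric on a tube is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$. Put $y=\cosh r-1$. Then $dy^2/y^2+y^2(d\theta^2+dz^2)$ is a complete cusp metric on the tube minus its core. It is asymptotic to the tube metric as $r\to\infty$, and it gives no tangent plane a larger area. So there are diffeomorphisms $M_k\setminus\gamma_k\to M$ which increase areas by a factor of at most $1+o(1)$, and which send the tori of small constant $r$ to horospherical tori. It remains to drill $\gamma_k$ out of the $A$-decomposition.

Let $Y$ be the graph of the decomposition. For large $k$, each component of $\gamma_k$ is null-homotopic in $Y$. Otherwise its tube lifts to an infinite tube in the cover induced by $\widetilde Y$, and some lift of a component of the cutting surface has intersection number $\pm1$ with the axis. The projection $(r,\theta,z)\mapsto(r,\theta)$ is $1$-Lipschitz, and maps the part of this surface inside the tube onto a meridian disc. This is impossible once the disc has area greater than $A$.

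Make the cutting surface transverse to $\gamma_k$. If they meet, then the edge path in $Y$ of some component of $\gamma_k$ backtracks. So some arc of $\gamma_k$ is properly embedded in a piece, with both ends on the same boundary component. Transfer a thin neighborhood of this arc to the piece on the other side of that component. This leaves $Y$ unchanged, and removes two intersection points.

The transfer increases $A$ by an arbitrarily small amount. On the piece which gains the neighborhood, we extend the Morse function across a thin $1$-handle. On the piece which loses it, we delete the neighborhood from each sublevel set, which adds at most the area of its boundary. We then smooth the resulting nested family to a Morse function, by the construction of \cite[Lemma 4.1]{CL}.

After finitely many transfers, $\gamma_k$ misses the cutting surface. Delete thin metric tubes about $\gamma_k$ from the pieces in the same way, and foliate these tubes, minus their cores, by concentric tori. This gives a Morse function from $M$ to a graph, with area at most $A+o(1)$. Hence $\GA(M)\le4\pi w$.

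\section{Examples limit the constants}\label{sec:examples}

\subsection{The upper bound is optimal}

We construct manifolds in which Theorem \ref{thm:structure} produces a minimal surface running along a long totally geodesic surface. We start with Scott's reflection construction \cite{Sc}; see also \cite{ALR}.

Let $\Gamma$ be the reflection group of the right-angled dodecahedron. Its commutator subgroup $\Gamma_0$ has finite index, is torsion free, and preserves orientation. Let $\Pi$ be the plane of one face, and let $\Lambda$ be the intersection of $\Gamma_0$ with the group generated by the reflections in the five adjacent faces. Then $S=\Pi/\Lambda$ is a closed orientable surface, of genus $g$ say, with area $\sigma=4\pi(g-1)$.

Given $R\ge1$, let $\mathcal P$ be the intersection of all half-spaces which are bounded by reflection planes and contain the $R$-neighborhood of $\Pi$. The quotient $\mathcal P/\Lambda$ is compact \cite{Sc,ALR}. Let $\Gamma_R$ be generated by $\Lambda$ and the reflections in the faces of $\mathcal P$. The closed manifold $N_R=\Hy^3/(\Gamma_R\cap\Gamma_0)$ is tiled by copies of $\mathcal P/\Lambda$. Each tile is divided in two by a totally geodesic copy of $S$, with an embedded collar of radius $R$. Folding onto one tile, followed by nearest point projection, gives a map $\rho\colon N_R\to S$ with
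\begin{equation}\label{eq:contract}
|d\rho|\le1/\cosh t,
\end{equation}
where $t$ is the distance to the union of the copies of $S$.

Each component of the complement of these copies contains at least two half-tiles, so some copy $S_0$ is non-separating. Let $a\in H^1(N_R;\Z)$ be dual to $S_0$. Fix a non-separating simple closed geodesic $c\subset S$, and let $b$ be the pullback under $\rho$ of its dual class. If $b'$ is defined in the same way from a curve meeting $c$ once, then $a\cup b\cup b'=\pm1$. So $a\cup b\neq0$ in the real cohomology of $N_R$, and of all its finite covers.

Let $M_{R,n}$ be the $\Z/n^2\times\Z/n$ cover of $N_R$ defined by $(a,b)$. The map $\rho$ lifts to a map $\rho\colon M_{R,n}\to S_n$, where $S_n$ is the $n$-fold cyclic cover of $S$ dual to $c$. All of these manifolds cover $\Hy^3/\Gamma_0$, so their injectivity radii are uniformly bounded below.

\begin{proposition}\label{prop:exwidth}
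There is a constant $C_R$ such that $w(M_{R,n})\le n(g-1)+C_R$ for all $n$.
\end{proposition}

\begin{proof}
Let $W$ be $N_R$ cut along $S_0$, and let $W_n$ be its $n$-fold cyclic cover defined by $b$. Then $M_{R,n}$ is a cycle of copies of $W_n$. Choose a surface $F\subset W$ dual to $b$, meeting a collar of each boundary component in $c\times I$. Its lifts divide $W_n$ into $n$ congruent blocks.

Start with a collar of one boundary component of $W_n$, and add the blocks in order, omitting a collar of the other boundary component. Each step attaches a number of handles which is bounded in terms of $R$. At each stage the frontier consists of $n$ copies of $S\setminus c$, arranged in at most two chains, and at most two copies of $F$. So if the handles are attached one at a time, every intermediate frontier has total genus at most $n(g-1)+C_R$. The cobordism given by a single handle is a union of products and one compression body. Pairing each of these with a product gives the required graph splitting.
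\end{proof}

\begin{proposition}\label{prop:exarea}
Let $\theta<1$. If $R$ and $n$ are sufficiently large, then $\GA(M_{R,n})\ge\theta n\sigma$.
\end{proposition}

\begin{proof}
Suppose that this fails along a sequence with $R,n\to\infty$. Apply Theorem \ref{thm:structure}, with $A=\theta n\sigma$, to bumpy metrics whose $C^\infty$ distance from the hyperbolic metrics tends to zero.

If $a$ and $b$ both vanish on every $H_i$, then they vanish on every compression body and twisted $I$-bundle of the decomposition. They are then pulled back from the dual graph, contradicting $a\cup b\ne0$. By the monotonicity formula, each $H_i$ has diameter $O(n)$. A loop on which $a$ is nonzero crosses all $n^2$ copies of $W_n$, so $a$ vanishes on every $H_i$. Hence $b$ is nonzero on one of them, say $H$.

The lifts of $c$ divide $S_n$ into half-open fundamental domains $D_j$, for $j\in\Z/n$. Let $\alpha_j=\area(H\cap\rho^{-1}D_j)$, so that the mean of the $\alpha_j$ is at most $\theta\sigma$. Fix $\theta<\theta'<1$. The proportion of $j$ with $\alpha_j>\theta'\sigma$ is at most $\theta/\theta'$. The proportion with $\alpha_{j+i}>C(1+i^2)$ for some $i\in\Z$ is at most $\sum_i\sigma/(C(1+i^2))$. So for a suitable fixed $C$ we may renumber the domains so that
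\[
\alpha_0\le\theta'\sigma,\qquad\alpha_i\le C(1+i^2)\quad\text{for all } i .
\]

As $b$ is nonzero on $H$, there is an arc in $H\cap\rho^{-1}\overline{D_0}$ whose image joins the two boundary curves of $D_0$. By the monotonicity formula and the bounds on $\alpha_{-1},\alpha_0,\alpha_1$, this arc has bounded diameter. By \eqref{eq:contract}, it therefore lies within a bounded distance of a lift of one of the copies of $S$. Based near the arc, the collar of this lift converges to the Fuchsian manifold $S_\infty\times\R$, where $S_\infty$ is the infinite cyclic cover of $S$, and $\rho$ converges to the projection. The surfaces $H$ subconverge to a nonzero stationary integral varifold, with finite mass over each $D_i$. By monotonicity again, its support is bounded over each $D_i$.

The preimage of this support in $\Hy^3$ thus accumulates only on the circle at infinity of $\Pi$. By the convex hull property it lies in $\Pi$. By the constancy theorem, the varifold is a positive integer multiple of $S_\infty$. So $\liminf\alpha_0\ge\sigma$, a contradiction.
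\end{proof}

Choose $n_k\ge k(C_k+1)$, and let $M_k=M_{k,n_k}$. Propositions \ref{prop:exwidth} and \ref{prop:exarea} give $\GA(M_k)\to\infty$ and $\liminf\GA(M_k)/w(M_k)\ge4\pi$. Together with the upper bound, this completes the proof of Theorem \ref{thm:hyp}.

\subsection{Surface bundles}

Finally we prove the last sentence of Theorem \ref{thm:curv}. Let $\varphi$ be a pseudo-Anosov map of a closed surface $\Sigma$ of genus $g\ge2$, acting trivially on homology, and let $M_n$ be the mapping torus of $\varphi^n$. We claim that $w(M_n)\ge g$ for large $n$.

Otherwise, a graph splitting in thin position has all surfaces of genus less than $g$, and its thin surfaces are incompressible (\cite{SSS}; see \cite[Theorem 3.1]{HM2}). In the hyperbolic metric, a thin surface is homotopic to a minimal immersion \cite{SY} of area less than $4\pi g$, whose diameter is bounded independently of $n$. For large $n$ it therefore lifts to the infinite cyclic cover $\Sigma\times\R$, which contains no $\pi_1$-injective closed surface of positive genus less than $g$. So there are no thin surfaces, and $M_n$ has a Heegaard splitting of genus less than $g$. This contradicts $b_1(M_n)=2g+1$.

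Now give $M_n$ a metric $L^2dt^2+h_t$, where the fiber metrics $h_t$ have constant curvature $-\kappa$. The fibration is a Morse function to a circle, so $\GA(M_n)\le4\pi(g-1)/\kappa<4\pi w(M_n)/\kappa$. As $L\to\infty$ the curvature approaches that of a product. For large $L$ we therefore have $\Ric\ge-2$ if $\kappa<2$, and $\scal\ge-6$ if $\kappa<3$. As $g$ is arbitrary, this gives the limits $2\pi$ and $4\pi/3$.

\end{document}
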